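\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\prob}{\textsc{$k$-Disjoint Directed Paths with Congestion~$c$}}
\newcommand{\cP}{\mathcal{P}}

\title{The Hardness Threshold of Directed Disjoint Paths\\ with Congestion, up to One Terminal Pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bentert et al.\ [SODA~'26] proved that linking $k$ terminal pairs in a digraph with
congestion $c$ is NP-complete for $k\ge 3c-1$, and they asked whether this bound is best
possible. We show that it is not: the problem is NP-complete for all $c\ge1$ and
$k\ge 2c+1$. Our second result shows that the new bound is optimal up to one terminal pair.
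For all fixed $k\le 2c-1$ the problem can be solved in time $n^{O(\log^2 n)}$, so it is not
NP-hard unless every problem in NP has a quasi-polynomial algorithm. For each $c\ge2$, only
the value $k=2c$ remains undecided.
\end{abstract}

\section{Introduction}

An instance of \prob{} is a digraph $G$ together with terminal pairs
$(s_1,t_1),\dots,(s_k,t_k)$. A \emph{solution} consists of directed paths $P_1,\dots,P_k$,
with $P_i$ running from $s_i$ to $t_i$, such that no vertex lies on more than $c$ of them.
Throughout, $k$ and $c$ are constants and $n=|V(G)|$.

For $c=1$ this is the classical disjoint paths problem. Its undirected version is
polynomial for every fixed $k$ by the work of Robertson and Seymour~\cite{RS95}. The
directed version is NP-complete for $k=2$, as Fortune, Hopcroft, and Wyllie
proved~\cite{FHW80}.

Allowing congestion helps in several settings. Giannopoulou et al.~\cite{GKKK22} gave a
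polynomial algorithm that either finds a solution with congestion $2$ or correctly reports
that there is none with congestion $1$. Congestion $2$ is tractable on highly connected
digraphs~\cite{EMW17,CCLS23,CLNS26}. Every congestion is tractable on acyclic
digraphs~\cite{FHW80,AKMR19} and on digraphs of bounded directed tree-width~\cite{JRST01}.
On semicomplete digraphs, Gomes, Lopes, and Sau~\cite{GLS25} obtained a fixed-parameter
algorithm for $k<2c$.

For general digraphs, the closest earlier work is that of Bentert, Cavallaro, Heindl,
Kawarabayashi, Kreutzer, and Schr\"oder~\cite{BCH26}. They proved NP-completeness for
$k\ge 3c-1$ and gave a polynomial algorithm for $(k,c)=(3,2)$. The problem is trivial for
$k\le c$. To our knowledge, all other pairs with $c<k<3c-1$ have remained open. Our first
result lowers the hardness bound for every $c\ge3$.

\begin{theorem}\label{thm:hard}
\prob{} is NP-complete for all constants $c\ge 1$ and $k\ge 2c+1$.
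\end{theorem}

Our second result shows that there is almost no room for a further improvement.

\begin{theorem}\label{thm:alg}
For all constants $c\ge1$ and $k\le 2c-1$, \prob{} can be solved in time
$n^{O(\log^2 n)}$.
\end{theorem}

Thus, unless NP is contained in quasi-polynomial time, the least $k$ for which the problem
is NP-complete is $2c$ or $2c+1$.

\paragraph{Proof overview.}
The algorithm is a dynamic program along a linear order of the vertices. The work lies in
choosing an order for which some solution crosses every initial segment only $O(\log^2 n)$
times.

Its main ingredient is a rerouting lemma (Section~\ref{sec:reroute}). Given a solution and
a highly linked part of $G$, we keep a beginning and an end of each path, both of which
can be cut off from that part by a bounded separator. Everything in between is replaced by
paths through the linked part. If $c$ of the beginnings share a vertex, then these $c$
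paths form a single-commodity flow from that vertex onwards. The other $k-c<c$ paths cannot
fill any vertex, which leaves enough room to reroute the flow. The ends are treated
symmetrically. If neither case occurs, we connect the beginnings and the ends to a
cylindrical wall by two successive flow computations and use the wall as a crossbar. This
use of a wall is due to~\cite{GKKK22} and goes back to Kleinberg~\cite{Kle98} for undirected
graphs.

In Section~\ref{sec:layers} we partition $G$ into $O(\log^2 n)$ layers. Within each strong
component of the layers from $i$ onwards, the vertices of layer $i$ are highly linked
through the later layers. This refines the construction of expander hierarchies from small
balanced separators~\cite{LPS25,HSW25}. By the rerouting lemma, a lexicographically
cheapest solution meets each such piece of a layer in a bounded number of vertices. This
gives the required order (Section~\ref{sec:alg}).

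The reduction (Section~\ref{sec:hard}) follows the scheme of~\cite{FHW80}, as does the one
in~\cite{BCH26}. Blue paths traverse a chain of switches in one direction, red paths
traverse it in the other, and each switch leaves one of two edges free for encoding a
formula. The difficulty is to prevent a group of paths from splitting between the two
states. The switch of~\cite{BCH26} uses $2c-1$ blue paths for this. Ours uses only $c+1$,
against $c$ red paths. If the blue paths must cross one pair of vertices and the red paths
an overlapping pair, then the single surplus blue path raises a lower bound on a load by
one. We chain such steps into two ladders. The first creates a binary choice, and the
second spreads it to all paths.

\paragraph{Open problems.}
We do not settle the case $k=2c$ for any $c\ge2$. In particular, the case $(k,c)=(4,2)$
from~\cite{BCH26} stays open. The case $(k,c)=(2,1)$ is NP-complete~\cite{FHW80}. We also do
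not know whether Theorem~\ref{thm:alg} holds with a polynomial running time, so it does not
subsume the algorithm of~\cite{BCH26} for $(k,c)=(3,2)$.

\section{Preliminaries}

\paragraph{Graph Theory.}
Paths, walks, and cycles are directed. The \emph{load} of a vertex in a family of walks is
the number of members containing it. A vertex of load $c$ is \emph{saturated}. Shortening a
walk to a path increases no load, so it suffices to construct solutions made of walks. By
attaching pendant vertices we assume that the $2k$ terminals are distinct, that no edge
enters any $s_i$, and that no edge leaves any $t_i$.

A \emph{separation} of a digraph $D$ is a pair $(A,B)$ with $A\cup B=V(D)$ such that all
edges between $A\setminus B$ and $B\setminus A$ point the same way. Its \emph{order} is
$|A\cap B|$. We use Menger's theorem and the following form of the max-flow min-cut theorem,
as well as its version with all edges reversed.

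\begin{lemma}\label{lem:flow}
Let $a_1,\dots,a_r\in V(G)$, let $B,S_1,\dots,S_r\subseteq V(G)$, and let $\kappa$ assign to
each vertex $v$ an integer capacity $\kappa(v)\ge|\{i: v\in S_i\}|$. Suppose that for every
$i$ and every set $Y$ of fewer than $r$ vertices disjoint from $S_i$, some path from $a_i$
to $B$ avoids $Y$ and uses only vertices of positive capacity. Then there are paths
$Q_1,\dots,Q_r$, with $Q_i$ from $a_i$ to $B$, in which each vertex $v$ has load at most
$\kappa(v)$.
\end{lemma}

\begin{proof}
Otherwise the max-flow min-cut theorem gives an index set $I$ and a vertex set $Y_0$ of total
capacity less than $|I|$ that meets every path from $a_i$ to $B$, for all $i\in I$. Let $Y$
consist of the vertices of $Y_0$ of positive capacity. Then $|Y|<r$, and fewer than $|I|$ of
the sets $S_i$ meet $Y$. So for some $i\in I$ the hypothesis gives a path from $a_i$ to $B$
that avoids $Y_0$, a contradiction.
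\end{proof}

\paragraph{Linked Sets and Walls.}
A set $W\subseteq V(D)$ is \emph{$\theta$-linked} in $D$ if for every $Z\subseteq V(D)$ with
$|Z|<\theta$ some strong component of $D-Z$ contains more than half of $W$. We denote the
vertex set of this component by $C(Z)$. Vertices of $Z$ outside $D$ are ignored in this
notation. If $Z\subseteq Z'$, then $C(Z')\subseteq C(Z)$. A path in $D-Z$ with both ends in
$C(Z)$ lies in $C(Z)$.

A \emph{$t$-wall} consists of $t$ disjoint cycles, its \emph{rings}, and $2t$ disjoint paths,
its \emph{spokes}. The rings are numbered, and each spoke meets each ring in a subpath.
Half of the spokes visit the rings in increasing order and half in decreasing order. A
cylindrical wall of order at least $t$ contains a $t$-wall. We need the directed grid
theorem of Kawarabayashi and Kreutzer~\cite{KK15} relative to a given linked set.

\begin{theorem}[{\cite[Lemma~11.5]{GKKW24}}; see also {\cite[Corollary~4.4]{AS26}}]
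\label{thm:wall}
For every $t$ there is $f(t)\ge t$ with the following property. If $W$ is $f(t)$-linked in a
digraph $D$, then $D$ contains a $t$-wall such that, for every $Z\subseteq V(D)$ with $|Z|<t$,
each ring disjoint from $Z$ lies in $C(Z)$.
\end{theorem}

The sources phrase this with tangles: there is a cylindrical wall of any prescribed order
whose tangle is a truncation of the tangle of $W$. To obtain our formulation, take a wall
whose tangle has order at least $t$. Its rings that avoid $Z$ lie in one strong component of
$D-Z$. If this component were not $C(Z)$, the two tangles would disagree on a separation
with separator $Z$.

\section{Rerouting Through a Linked Set}\label{sec:reroute}

For Theorem~\ref{thm:alg} we may assume $c<k\le 2c-1$, and hence $c\ge2$. We do so until the
end of Section~\ref{sec:alg}, and we fix the constants
\[
\tau=(6k)^{k+3},\qquad \theta=f(k\tau)>\tau .
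\]

Let $D$ be a subgraph of $G$ and let $W$ be $\theta$-linked in $D$. For $1\le t\le\tau$, a set
$S\subseteq V(G)$ is \emph{$t$-small} if $S\cap C(Z)=\emptyset$ for some $Z$ with $|Z|\le t$.
The \emph{$t$-head} of a path is its longest $t$-small initial segment, and its
\emph{$t$-tail} is its longest $t$-small final segment. We will use the following fact
repeatedly.
\begin{equation}\label{eq:head}
\text{A $t$-head or $t$-tail that is not the whole path meets $C(Z)$ whenever $|Z|<t$.}
\end{equation}
Indeed, otherwise adding the next vertex of the path to $Z$ would give a longer $t$-small
segment.

\begin{lemma}[Rerouting]\label{lem:reroute}
For every solution $\cP=(P_1,\dots,P_k)$ there is a solution $\cP'$ with the following
property. The load in $\cP'$ of each vertex $v\notin V(D)$ is at most the number of paths of
$\cP$ that contain $v$ in their $\tau$-head or $\tau$-tail.
\end{lemma}

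\begin{proof}
For each path there is at most one $t\in\{(6k)^j:0\le j\le k\}$ such that the path is
$6kt$-small but not $t$-small. So we can choose $t$ from this set such that every path is
either $t$-small, in which case we call it \emph{light}, or not $6kt$-small, in which case we
call it \emph{heavy}. Put
\[
T=3kt,\qquad T'=3kT,\qquad T''=3kT'\le\tau .
\]
The $T$-head and the $T$-tail of a heavy path are disjoint, since otherwise they would cover
the path and make it $2T$-small. Choose $Z_0$ with $|Z_0|\le kt$ such that $C(Z_0)$ avoids all
light paths. Choose $Z_1\supseteq Z_0$ with $|Z_1|\le 2kT$ such that $C(Z_1)$ also avoids the
$T$-heads and $T$-tails of the heavy paths. Let $h(v)$ and $\ell(v)$ be the numbers of heavy
paths that contain $v$ in their $T$-head and in their $T$-tail, respectively. Then
$h(v)+\ell(v)\le c$.

\medskip\noindent\emph{Case 1: $h(u)=c$ or $\ell(u)=c$ for some vertex $u$.}
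By symmetry under reversing all edges, assume $h(u)=c$. Let $I$ be the set of indices of the
$c$ paths through $u$. For $i\in I$, let $R_i$ be the part of $P_i$ strictly before $u$, and
let $Q_i$ be the remaining part. Then $R_i$ avoids $C(Z_1)$. Let $S_i$ be the set of vertices
of $Q_i$ that lie in the $T'$-head or the $T'$-tail of $P_i$. Choose $Z_2\supseteq Z_1$ with
$|Z_2|\le 2kT+2cT'<T''$ such that $C(Z_2)$ avoids all the sets $S_i$.

We first reroute each $P_j$ with $j\notin I$. If its $T''$-head and $T''$-tail cover it, we
keep it. Otherwise both meet $C(Z_2)$ by~\eqref{eq:head}. We then follow the head to
$C(Z_2)$, continue inside $C(Z_2)$ to the tail, and follow the tail to $t_j$. Let $e(v)$ be the
load of $v$ in these $k-c$ walks. Since $k\le2c-1$, we have $e(v)\le c-1$.

Define $\kappa(v)=c-e(v)\ge1$ for $v\in C(Z_1)$, and $\kappa(v)=|\{i\in I:v\in S_i\}|$ for all
other $v$. No walk has gained a vertex outside $C(Z_2)$, and the sets $S_i$ avoid $C(Z_2)$.
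Hence $\kappa(v)\ge|\{i\in I:v\in S_i\}|$ holds everywhere.

Let $i\in I$ and let $Y$ be a set of fewer than $c$ vertices disjoint from $S_i$. We claim
that some path from $u$ to $t_i$ avoids $Y$ and has positive capacities. If $S_i=V(Q_i)$,
take $Q_i$. Otherwise the $T'$-head and the $T'$-tail of $P_i$ are disjoint. As
$|Z_1\cup Y|<T'$, both meet $C(Z_1\cup Y)$, and they do so in vertices of $Q_i$ because $R_i$
avoids $C(Z_1)$. So $S_i\cup C(Z_1\cup Y)$ contains a path as claimed.

The reversed Lemma~\ref{lem:flow} now gives paths $Q_i'$ from $u$ to $t_i$, for $i\in I$,
that respect $\kappa$. We replace $P_i$ by $R_i$ followed by $Q'_i$. On $C(Z_1)$ the total
load is at most $\kappa(v)+e(v)=c$. At any other vertex it is at most the number of paths of
$\cP$ that contain the vertex in their $T''$-head or $T''$-tail. So we have the required
solution.

\medskip\noindent\emph{Case 2: $h(v)\le c-1$ and $\ell(v)\le c-1$ for all $v$.}
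In this case, ``head'' and ``tail'' refer to the $T$-heads and $T$-tails of heavy paths. Take
a $k\tau$-wall from Theorem~\ref{thm:wall} and divide its rings into $\tau$ groups of $k$
consecutive rings. A \emph{band} consists of one such group together with the segment of each
spoke from its first to its last vertex on these rings. The bands are pairwise disjoint and
strongly connected. Hence a band that avoids a set $Z$ with $|Z|<k\tau$ lies in $C(Z)$. Call a
band \emph{clean} if it avoids $Z_1$. There are at least $\tau-2kT>4k^2$ clean bands, and they
avoid all heads, tails, and light paths.

For each head $H$ there are $2k$ disjoint paths in $C(Z_0)$ from $H$ to $2k$ distinct clean
bands. To see this, add to $D[C(Z_0)]$ a new vertex for each clean band, with edges to it
from all vertices of that band. A set $Y$ of fewer than $2k$ vertices cannot separate $H$ from
the new vertices: by~\eqref{eq:head}, $H$ meets $C(Z_0\cup Y)$, and this set contains a clean
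band whose new vertex is not in $Y$. So Menger's theorem applies. Choose the $2k$ paths with
minimum total length and call them the \emph{feelers} of $H$. They meet no clean band other
than their $2k$ target bands, as otherwise one of them could be shortened. Choose feelers
from clean bands to each tail in the same way. In total the feelers meet at most $4k^2$ clean
bands, so we can fix a clean band $\Gamma$ that avoids all of them.

Choose $2k$ increasing and $2k$ decreasing spokes that avoid $Z_0$. Call $k$ of each kind
\emph{in-spokes} and the others \emph{out-spokes}. The first vertex in $\Gamma$ of an in-spoke
is an \emph{input}, and the last vertex in $\Gamma$ of an out-spoke is an \emph{output}. Define
\[
\kappa^+(v)=\begin{cases}
h(v) & \text{if } v\notin C(Z_0),\\
\min\{c-1,\;c-\ell(v)\} & \text{if } v\in C(Z_0)\setminus V(\Gamma),\\
1 & \text{if $v$ is an input},\\
0 & \text{otherwise.}
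\end{cases}
\]
By the assumption of this case, $\kappa^+\ge h$ everywhere and $\kappa^+\ge1$ on
$C(Z_0)\setminus V(\Gamma)$.

Let $P_i$ be heavy and let $Y$ be a set of fewer than $k$ vertices disjoint from its head. Each
vertex lies on at most one feeler of this head and in at most one band. So $Y$ misses some
feeler together with its target band $\Gamma'$. It also misses an in-spoke that visits
$\Gamma'$ before $\Gamma$. Following the head, the feeler, $\Gamma'$, and this spoke, we get
from $s_i$ to an input while avoiding $Y$. All vertices on the way have positive capacity;
in particular, the part of the spoke that we use lies in $C(Z_0)$. We apply
Lemma~\ref{lem:flow} with the heads as the sets $S_i$. It links the sources of the heavy
paths to distinct inputs, by paths that respect $\kappa^+$ and meet $\Gamma$ only in their
last vertices. Let $x(v)$ be the load of $v$ in these paths.

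Now let $\kappa^-(v)=\ell(v)$ outside $C(Z_0)$ and $\kappa^-(v)=c-x(v)$ on
$C(Z_0)\setminus V(\Gamma)$. Let $\kappa^-$ be $1$ on the outputs and $0$ on the rest of
$\Gamma$. By the choice of $\kappa^+$, we have $\kappa^-\ge\ell$ everywhere and $\kappa^-\ge1$
on $C(Z_0)\setminus V(\Gamma)$. The reversed argument therefore links distinct outputs to the
sinks of the heavy paths, respecting $\kappa^-$.

Finally, for each heavy $P_i$, we join its input to its output inside $\Gamma$. We follow the
in-spoke to the $i$th ring of $\Gamma$, this ring to the out-spoke, and the out-spoke to the
output. Each ring and each spoke is used for at most one index, so the load on $\Gamma$ is at
most $2\le c$. We keep the light paths, which avoid $C(Z_0)$. On $C(Z_0)\setminus V(\Gamma)$
the load is at most $x(v)+\kappa^-(v)=c$. Outside $C(Z_0)$ it is at most the load of the heads,
tails, and light paths. A light path is its own $\tau$-head, so we have the required solution.
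\end{proof}

\section{Layering a Digraph}\label{sec:layers}

We now find sets that remain highly linked when most of their own vertices are deleted.

\begin{definition}
A set $L$ of vertices of a digraph $K$ is \emph{cohesive} in $K$ if the following holds for all
$W\subseteq L$ and $Z\subseteq V(K)$ with $|Z|<\theta$ and $|W|>6|Z|$: some strong component of
$K-(L\setminus W)-Z$ contains all but at most $6|Z|$ vertices of $W$.

A \emph{layering} of $G$ is a partition $V_1,\dots,V_m$ of $V(G)$, with empty parts allowed,
such that for every $i$ and every strong component $K$ of $G-(V_1\cup\dots\cup V_{i-1})$ the
set $V_i\cap V(K)$ is cohesive in $K$. We call this set the \emph{top} of $K$.
\end{definition}

Sets with at most one vertex are cohesive. Call $T\subseteq V(K)$ a \emph{$\nu$-separator} of
$K$ if every strong component of $K-T$ has at most $\nu$ vertices.

\begin{lemma}\label{lem:halve}
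Given a digraph $K$ with at most $2\nu$ vertices and a $\nu$-separator $T$ with $|T|\ge2$, one
can find in polynomial time either a smaller $\nu$-separator or a cohesive set $L\subseteq T$
with $|L|=\lfloor|T|/2\rfloor$.
\end{lemma}

\begin{proof}
Call a separation $(A,B)$ \emph{reducing} if its order is less than both $|T\cap A|$ and
$|T\cap B|$. Given one, we may assume $|A\setminus B|\le\nu$. Then
$T'=(T\setminus A)\cup(A\cap B)$ is smaller than $T$. It is a $\nu$-separator, because a strong
component of $K-T'$ either lies in $A\setminus B$, or lies in $B\setminus A$ and avoids $T$.

Choose any $L\subseteq T$ of size $\lfloor|T|/2\rfloor$ and let $Y=T\setminus L$. We test two
conditions, which takes polynomial time since $\theta$ is a constant.
\begin{enumerate}
\item[(i)] $K$ has $|L|$ disjoint paths from $L$ to $Y$, and $|L|$ disjoint paths from $Y$ to $L$.
\item[(ii)] For every $Z\subseteq V(K)\setminus L$ with $|Z|<\theta$ and $|Y|>2|Z|$, some strong
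component of $K-L-Z$ contains all but at most $2|Z|$ vertices of $Y$.
\end{enumerate}
If (i) fails, Menger's theorem gives a reducing separation. Suppose (ii) fails for $Z$. List
the strong components $K_1,\dots,K_r$ of $K-L-Z$ in topological order. Let $j$ be minimal such
that $Z\cup K_1\cup\dots\cup K_j$ contains more than $|Z|$ vertices of $Y$. More than $2|Z|$
vertices of $Y$ lie outside $K_j$, so more than $|Z|$ of them lie in
$K_{j+1}\cup\dots\cup K_r$. Thus
\[
(L\cup Z\cup K_1\cup\dots\cup K_j,\;\; L\cup Z\cup K_{j+1}\cup\dots\cup K_r)
\]
is a reducing separation.

If both conditions hold, then $L$ is cohesive. Indeed, let $W$ and $Z$ be as in the definition,
and let $K^*$ be the component that (ii) gives for $Z\setminus L$. By (i), every $w\in W$ has a
path to $Y$ and a path from $Y$, neither of which contains another vertex of $L$. In each of
the two families, at most $|Z|$ paths meet $Z$, and at most $2|Z|$ have their end in $Y$ outside
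$K^*$. So all but at most $6|Z|$ vertices of $W$ lie in the strong component of
$K-(L\setminus W)-Z$ that contains $K^*$.
\end{proof}

\begin{lemma}\label{lem:layering}
A layering of $G$ with $m=O(\log^2 n)$ parts can be computed in polynomial time.
\end{lemma}

\begin{proof}
We delete one layer after another, in phases $\nu=n/2,n/4,\dots$. At the start of phase $\nu$,
every strong component $K$ of the remaining digraph has at most $2\nu$ vertices, and we give it
the $\nu$-separator $T_K=V(K)$.

To form a layer, we apply Lemma~\ref{lem:halve} to each $K$ repeatedly, updating $T_K$, until it
returns a cohesive set $L_K$ or $|T_K|\le1$. In the latter case we put $L_K=T_K$. The layer is
the union of the sets $L_K$. Each strong component $K'$ of $K-L_K$ inherits the $\nu$-separator
$T_K\cap V(K')$. After $O(\log n)$ layers all separators are empty. Then all components have at
most $\nu$ vertices, and the next phase begins. No vertex remains after the first phase with
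$\nu<1$.
\end{proof}

\section{The Quasi-Polynomial Algorithm}\label{sec:alg}

Fix a layering $V_1,\dots,V_m$ from Lemma~\ref{lem:layering}, and let $N=13\theta(13k\theta+2)$.

\begin{lemma}\label{lem:few}
If there is a solution, then there is one in which every path has fewer than $N$ vertices in
every top.
\end{lemma}

\begin{proof}
For a solution, let $n_i$ be the sum of the loads of the vertices in $V_i$. Choose a solution
$\cP$ for which $(n_1,\dots,n_m)$ is lexicographically minimal. Suppose that a path $P$ of $\cP$
has at least $N$ vertices in the top $L=V_i\cap V(K)$ of some $K$. Choose a set $W$ of $13\theta$
of these vertices such that, between any two members of $W$, the path $P$ has more than
$13k\theta$ vertices of $L\setminus W$. Let $D=K-(L\setminus W)$.

As $L$ is cohesive, $W$ is $\theta$-linked in $D$, and a $\tau$-small set contains at most $6\tau$
vertices of $W$. Hence the $\tau$-head and the $\tau$-tail of $P$ together miss at least two
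vertices of $W$. They therefore miss more than $13k\theta$ vertices of $L\setminus W$ on $P$.

Pass to the solution $\cP'$ from Lemma~\ref{lem:reroute}. No load outside $D$ increases, and the
load of each of those missed vertices decreases. The only vertices of $V_1\cup\dots\cup V_i$ in
$D$ are those of $W$, whose total load grows by at most $k|W|=13k\theta$. So none of
$n_1,\dots,n_{i-1}$ increases and $n_i$ decreases, contradicting the choice of $\cP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We order $V(G)$ recursively. The strong components of $G$ appear in topological order. Within a
component $K$ with top $L$, first comes $L$ in any order. Then come the strong components of
$K-L$ in topological order, each ordered in the same way. Thus every component in the recursion
is an interval. An edge that points backwards has both ends in some component, and it has an
end in the top of the last component of the recursion that contains both ends.

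Let $X$ be an initial segment of the order, with last vertex $v$. An edge entering $X$ points
backwards, and every interval containing both its ends contains $v$. So the edge has an end in
the top of one of the at most $m$ components containing $v$. It follows that the paths of the
solution from Lemma~\ref{lem:few} have altogether at most
\[
q=k(2Nm+1)=O(\log^2 n)
\]
maximal subpaths inside $X$.

We finish with a dynamic program over path fragments, in the spirit of~\cite{JRST01}. A
\emph{profile} is a multiset of ordered pairs of vertices. For the empty initial segment we
store the empty profile. To pass from $X$ to the next initial segment $X\cup\{v\}$, we do the
following in all possible ways.
\begin{enumerate}
\item Take a profile stored for $X$ and add at most $c$ copies of $(v,v)$.
\item At most $2c$ times, replace two members $(a,b)$ and $(a',b')$ such that
$(b,a')\in E(G)$ by the single member $(a,b')$.
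\item Store the result if it has at most $q$ members.
\end{enumerate}
We accept if $\{(s_1,t_1),\dots,(s_k,t_k)\}$ is stored for $V(G)$.

By induction, the pairs of a profile stored for $X$ can be linked by walks in $G[X]$ in which
each vertex occurs at most $c$ times in total. So acceptance implies that a solution exists.
Conversely, if a solution exists, take the one from Lemma~\ref{lem:few}. By induction, for every
$X$ we store the profile formed by the ends of its maximal subpaths in $X$, and so we accept.
There are $n^{O(q)}$ profiles with at most $q$ members, which gives the running time.
\end{proof}

\section{NP-Hardness}\label{sec:hard}

We now prove Theorem~\ref{thm:hard}. Fix $c\ge2$. There will be $c+1$ \emph{blue} paths and $c$
\emph{red} paths. As in~\cite{FHW80,BCH26}, we trace the blue paths forwards from their sources
and the red paths backwards from their sinks.

\paragraph{The switch.}
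The \emph{first ladder} has vertices $a_1,\dots,a_c$ and $b_3,\dots,b_{c+1}$, and we also write
$b_2$ for $a_1$. Put
\[
B_j=\{a_j,b_j\}\quad(2\le j\le c),\qquad R_j=\{a_j,b_{j+2}\}\quad(1\le j\le c-1).
\]
With two further vertices $y_0,y_1$, let $R_0=\{y_0\}$ and $R_c=\{y_1\}$. We add all edges from
$B_j$ to $B_{j+1}$ for $2\le j<c$, and all edges from $R_j$ to $R_{j-1}$ for $1\le j\le c$. We also
add the path $(b_c,b_{c+1},z)$ to a new vertex $z$.

The \emph{second ladder} has vertices $p_j,q_j,g_j,h_j$ for $2\le j\le c$, and $q_{c+1}$. The
remaining vertices of the switch are $p_{c+1},q_{c+2},y_2,u_0,u_1,v_0,v_1$, and $x$. We write
$g_1$ for $y_1$. We add the edges $(u_0,v_0)$ and $(u_1,v_1)$, the four \emph{lanes}
\begin{align*}
E_0&=(a_c,\;q_2,h_2,\;q_3,h_3,\;\dots,\;q_c,h_c,\;q_{c+1},q_{c+2},u_0,x),\\
E_1&=(b_c,\;p_2,p_3,\dots,p_{c+1},\;u_1,x),\\
F_0&=(v_0,p_{c+1},y_2,\;g_c,p_c,\;g_{c-1},p_{c-1},\;\dots,\;g_2,p_2,\;y_1),\\
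F_1&=(v_1,q_{c+2},y_2,\;q_{c+1},q_c,\dots,q_2,\;y_1),
\end{align*}
and the following paths.
\begin{itemize}
\item The \emph{blue transfers} $(h_j,g_j,p_{j+1})$ for $2\le j<c$, and $(h_c,g_c,z)$.
\item The \emph{red transfers} $(q_{j+1},h_j,g_{j-1})$ for $2\le j\le c$.
\end{itemize}
Table~\ref{tab:nbrs} lists the resulting neighbourhoods.

Edges from outside will enter the switch only at $B_2$, at $u_0$ and $u_1$, and as $(y',v_0)$
and $(y',v_1)$ for a single outside vertex $y'$. Edges will leave it only from $y_0$, $x$, $z$,
$v_0$, and $v_1$. The switch contains no terminals. A \emph{passage} is a maximal subpath of a
solution path inside the switch.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
vertex & in-neighbours & out-neighbours\\
\midrule
$y_1=g_1$ & $p_2,q_2,h_2$ & $a_{c-1},b_{c+1}$\\
$q_2$ & $a_c,q_3$ & $h_2,y_1$\\
$q_j$, $3\le j\le c$ & $h_{j-1},q_{j+1}$ & $h_j,q_{j-1},h_{j-1}$\\
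$q_{c+1}$ & $h_c,y_2$ & $q_{c+2},q_c,h_c$\\
$h_j$, $2\le j\le c$ & $q_j,q_{j+1}$ & $q_{j+1},g_j,g_{j-1}$\\
$g_j$, $2\le j<c$ & $p_{j+1},h_j,h_{j+1}$ & $p_j,p_{j+1}$\\
$g_c$ & $y_2,h_c$ & $p_c,z$\\
$p_2$ & $g_2,b_c$ & $p_3,y_1$\\
$p_j$, $3\le j\le c$ & $g_j,p_{j-1},g_{j-1}$ & $p_{j+1},g_{j-1}$\\
$y_2$ & $p_{c+1},q_{c+2}$ & $g_c,q_{c+1}$\\
$p_{c+1}$ & $p_c,v_0$ & $u_1,y_2$\\
$q_{c+2}$ & $q_{c+1},v_1$ & $u_0,y_2$\\
\bottomrule
\end{tabular}
\caption{Neighbourhoods in and around the second ladder.}\label{tab:nbrs}
\end{table}

\begin{lemma}\label{lem:states}
For each $\sigma\in\{0,1\}$, the switch contains $c+1$ blue paths from $B_2$ to $\{x,z\}$ and $c$
red paths from $v_\sigma$ to $y_0$ that together have congestion $c$ and avoid $u_{1-\sigma}$ and
$v_{1-\sigma}$.
\end{lemma}

\begin{proof}
Let $(\xi_{c-1},\xi_c)$ be $(c-1,c)$ if $\sigma=0$ and $(c,c-1)$ if $\sigma=1$. Put
$\xi_j=\xi_{j+2}-1$ for $1\le j\le c-2$. Then $\xi_1+\xi_2=c+1$ and $1\le\xi_j\le c$ for all $j$.
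Send the blue paths through $B_2,\dots,B_c$, with $\xi_j$ of them on $a_j$ and $c+1-\xi_j$ on
$b_j$. Send the red paths from $y_1$ through $R_{c-1},\dots,R_1$ to $y_0$, with $c-\xi_j$ of them
on $a_j$ and $\xi_j$ on $b_{j+2}$. This is possible because consecutive sets are completely
joined. The load is now $\xi_c$ on $a_c$, $\xi_{c-1}$ on $b_{c+1}$, and $c$ on every other vertex
of the first ladder.

If $\sigma=0$, the $c$ blue paths on $a_c$ follow $E_0$, and the last one follows
$(b_c,b_{c+1},z)$. All red paths reach $y_1$ along $F_0$. The lanes $E_0$ and $F_0$ are disjoint,
so the congestion is $c$.

If $\sigma=1$, then $c-1$ blue paths start along $E_0$ and two along $E_1$. For each
$2\le j\le c$, one blue path leaves $E_0$ by the blue transfer at $h_j$, and it continues along
$E_1$ if $j<c$. All red paths start along $F_1$. For each $2\le j\le c$, one of them leaves $F_1$
by the red transfer through $h_j$ and continues along $F_0$. For $2\le j\le c$ the numbers of
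blue and red paths are then
\[
p_j\colon (j,\,c-j),\qquad q_j\colon (c+1-j,\,j-1),\qquad
g_j\colon (1,\,c-j),\qquad h_j\colon (c+1-j,\,1).
\]
Each sum is at most $c$. The vertices $p_{c+1},u_1,x$ carry only $c$ blue paths, and
$v_1,q_{c+2},y_2,q_{c+1}$ carry only the red paths.
\end{proof}

\begin{lemma}\label{lem:switch}
Consider a solution with $c+1$ blue and $c$ red paths. Suppose that the last passage of every
red path ends at $y_0$, that the first passage of every blue path starts in $B_2$, and that no
other passage starts in $B_2$. Then there is $\sigma\in\{0,1\}$ such that
\begin{enumerate}
\item the first passage of every blue path ends at $x$ or $z$,
\item the last passage of every red path starts at $v_\sigma$ and is entered from $y'$, and
\item every other passage is the single edge $(u_{1-\sigma},v_{1-\sigma})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta(v)$ and $\rho(v)$ be the numbers of blue and red paths containing $v$, so that
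$\beta(v)+\rho(v)\le c$. A red path can enter the first ladder only from $y_1$. Hence $y_0$ and
$y_1$ are saturated by the red paths, and each red path visits the first ladder exactly once, on
its way from $y_1$ to $y_0$. Each blue path also visits it exactly once, and leaves it by one of
the edges $(a_c,q_2)$, $(b_c,p_2)$, $(b_{c+1},z)$.

Put $B_{c+1}=\{b_{c+1}\}$. No edge of the first ladder leads from a set $B_i$ to a set $B_j$ with
$j>i+1$, so every blue path meets each of $B_2,\dots,B_c$. Similarly, no edge leads from $R_i$ to
$R_j$ with $j<i-1$, and the only edge leaving $a_c$ leaves the ladder. So every red path meets
each of $R_1,\dots,R_{c-1}$. Therefore
\begin{align*}
\rho(b_{j+2})&\ge c-\rho(a_j)\ge\beta(a_j) && (1\le j\le c-1),\\
\beta(a_{j+2})&\ge c+1-\beta(b_{j+2})\ge 1+\rho(b_{j+2})\ge\beta(a_j)+1 && (1\le j\le c-2).
\end{align*}
Since $B_2=\{a_1,a_2\}$, we have $\beta(a_1)+\beta(a_2)\ge c+1$. It follows that
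\begin{equation}\label{eq:first}
\beta(a_{c-1})+\beta(a_c)\ge 2c-1\qquad\text{and}\qquad\rho(b_{c+1})\ge\beta(a_{c-1}).
\end{equation}

\medskip\noindent\emph{Case 1: some blue path uses the edge $(b_{c+1},z)$.}
Then $\rho(b_{c+1})\le c-1$, and~\eqref{eq:first} gives $\beta(a_c)=c$. The only out-neighbour of
$a_c$ is $q_2$, so the other $c$ blue paths all go through $a_c$ to $q_2$. We trace these $c$
paths forwards and the red paths backwards. In each step below, every alternative in
Table~\ref{tab:nbrs} is a vertex that has already been saturated by the traced segments, or is
the vertex $b_c$, which no red path visits before $y_1$.

The blue paths go from $q_2$ to $h_2$. Hence the red paths come to $y_1$ from $p_2$, and to $p_2$
from $g_2$. Suppose that the blue paths have been traced along $E_0$ to $h_j$, and the red paths
back along $F_0$ to $g_j$, where $j<c$. As $g_j$ and $g_{j-1}$ are saturated, the blue paths go on
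to $q_{j+1}$ and then to $h_{j+1}$. As $h_j$ and $h_{j+1}$ are now saturated, the red paths come
to $g_j$ from $p_{j+1}$, and to $p_{j+1}$ from $g_{j+1}$.

By induction we reach $h_c$ and $g_c$. The blue paths continue to $q_{c+1}$ and $q_{c+2}$. Tracing
the red paths back from $g_c$ then gives $y_2$, $p_{c+1}$, and $v_0$. So the blue paths continue to
$u_0$ and $x$, and the red paths come to $v_0$ from $y'$. The first two assertions hold with
$\sigma=0$.

\medskip\noindent\emph{Case 2: all $c+1$ blue paths enter the second ladder.}
A red path can enter the second ladder only from $y_2$. So $y_2$ is saturated by the red paths.
Every path visits the second ladder exactly once, and a blue path leaves it by one of the edges
$(p_c,p_{c+1})$, $(g_c,z)$, $(q_{c+1},q_{c+2})$.

Let $2\le j\le c$. Every blue path meets $\{p_j,q_j\}$. This is clear for $j=2$. For $j>2$, every
edge of the second ladder that leaves $\{p_i,q_i,g_i,h_i:2\le i<j\}$ ends in $p_j$ or $q_j$. Every
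red path meets $\{p_j,q_{j+1}\}$ between $y_2$ and $y_1$. Indeed, apart from the two edges coming
from the first ladder, every edge that enters
\[
\{y_1\}\cup\{p_i,g_i:2\le i<j\}\cup\{q_i,h_i:2\le i\le j\}
\]
starts in $p_j$ or $q_{j+1}$. As before, we obtain
\[
\rho(q_{j+1})\ge\beta(p_j)\quad(2\le j\le c),\qquad
\beta(p_{j+1})\ge\beta(p_j)+1\quad(2\le j<c).
\]

If $c$ blue paths used $q_2$, they would also saturate $h_2$. All red paths would then use $p_2$,
which carries the remaining blue path. So $\beta(q_2)\le c-1$ and $\beta(p_2)\ge2$. Consequently
$\beta(p_j)\ge j$ for $2\le j\le c$, and $\rho(q_{c+1})=c$. Moreover $\beta(q_c)\le1$. For $c=2$ we
have just shown this, and for $c\ge3$ it follows from $\rho(q_c)\ge\beta(p_{c-1})\ge c-1$.

No blue path uses $q_{c+1}$ or $y_2$. So a blue path can reach $g_c$ only through $q_c$ and $h_c$,
and at most one does. Hence exactly $c$ blue paths use the edge $(p_c,p_{c+1})$, and the last one
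goes to $z$. As $p_{c+1}$ is saturated, the red paths come to $y_2$ from $q_{c+2}$. They come to
$q_{c+2}$ from $v_1$, since they visit $q_{c+1}$ later. So the $c$ blue paths on $p_{c+1}$ continue
to $u_1$ and $x$, and the red paths come to $v_1$ from $y'$. The first two assertions hold with
$\sigma=1$.

\medskip
In both cases the segments found so far saturate $y'$, $u_\sigma$, $x$, $p_{c+1}$, and $q_{c+2}$.
Any other passage must therefore start at $u_{1-\sigma}$, continue to $v_{1-\sigma}$, and end
there. This proves the third assertion.
\end{proof}

It remains to wire the switches into a formula, which we do as in~\cite{FHW80}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Membership in NP is clear, and the case $c=1$ follows from~\cite{FHW80}. Further terminal pairs
can be added as isolated edges. So let $c\ge2$ and $k=2c+1$. We reduce from \textsc{3-Sat}. Let
$\varphi$ be a formula with variables $X_1,\dots,X_r$ and clauses $C_1,\dots,C_s$. Take one switch
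for each occurrence of a literal, and number the switches $S_1,\dots,S_M$.

For $j<M$, add all edges from the vertices $x,z$ of $S_j$ to the set $B_2$ of $S_{j+1}$, and let the
vertex $y_0$ of $S_{j+1}$ be the vertex $y'$ for $S_j$. For $S_M$, let $y'$ be a new vertex $y^*$.
Add edges from each of the $c+1$ blue sources to both vertices of $B_2$ in $S_1$, and from the
vertices $x,z$ of $S_M$ to each blue sink. Add edges from the vertex $y_0$ of $S_1$ to each of the
$c$ red sinks.

Next add vertices $w_0,\dots,w_{r+s}$, an edge from each red source to $w_0$, and the edge
$(w_{r+s},y^*)$. For each variable $X_i$ and each truth value, add a route from $w_{i-1}$ to $w_i$.
This route passes in turn through the edges $(u_0,v_0)$ of all occurrences of $X_i$ or $\neg X_i$
that this value makes false, and it is a single edge if there are none. For each clause $C_j$ and
each occurrence of a literal in it, add a route from $w_{r+j-1}$ to $w_{r+j}$ through the edge
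$(u_1,v_1)$ of that occurrence. The construction has size linear in the size of $\varphi$.

Suppose that $\varphi$ has a satisfying assignment. Route the paths through the switches by
Lemma~\ref{lem:states}, with $\sigma=0$ for true literals and $\sigma=1$ for false ones. Then the
variable routes of the assignment are unused, and so is at least one route of each clause. All $c$
red paths can follow these routes from $w_0$ to $y^*$ before they traverse $S_M,\dots,S_1$. The blue
paths traverse $S_1,\dots,S_M$ and go to their sinks. This is a solution.

Conversely, consider a solution. The hypotheses of Lemma~\ref{lem:switch} hold for $S_1$ because
of the edges at the terminals. Suppose the lemma has been applied to $S_1,\dots,S_j$, where $j<M$.
Then every blue path begins by traversing $S_1,\dots,S_j$ and entering the set $B_2$ of $S_{j+1}$.
Every red path ends by going from the vertex $y_0$ of $S_{j+1}$ through $S_j,\dots,S_1$ to its
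sink. No other passage through $S_j$ contains $x$ or $z$. So the hypotheses hold for $S_{j+1}$, and
by induction the lemma applies to every switch.

Now follow one red path from $w_0$ to $y^*$. By the third assertion of the lemma, this part of the
path meets each switch at most in its edge $(u_{1-\sigma},v_{1-\sigma})$. It therefore follows one
route for each variable and one for each clause. The variable routes define an assignment. If a
clause route uses the edge $(u_1,v_1)$ of an occurrence, then the path does not use the edge
$(u_0,v_0)$ of the same switch, so this literal is true. Hence the assignment satisfies $\varphi$.
\end{proof}

Both our reduction and that of~\cite{FHW80} have linear size. With the sparsification
lemma~\cite{IPZ01} and Theorem~\ref{thm:alg}, this gives the following.

\begin{corollary}
Assume the exponential time hypothesis and let $k\ne 2c$. If $k>2c$, then \prob{} is NP-complete and
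cannot be solved in time $2^{o(|V(G)|+|E(G)|)}$. If $k<2c$, then it can be solved in quasi-polynomial
time and is not NP-hard.
\end{corollary}

\end{document}
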